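\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dg}{^{\circ}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title[The smallest rectangle containing $n$ discs]{On the smallest rectangle containing $n$ equal discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2003 Lubachevsky and Graham studied numerically the rectangles of least area that contain $n$ non-overlapping equal discs, and predicted that the ratio of their sides tends to $2-\sqrt3$. We prove this prediction with no assumption on the arrangement of the discs, and we determine the second term in the expansion of the least area. The proof rests on a sharp form of Oler's inequality for rectangles, obtained by bounding from below the area that a packing loses when the orientation of its hexagonal structure changes.
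\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The densest packing of equal discs in the plane is hexagonal, and this determines the leading term in the number of discs that fit into a large container. The next term is proportional to the perimeter and is much less understood. A hexagonal packing fits well against a wall parallel to its rows, and badly against the other walls. It may therefore be convenient to use several \emph{grains} with different orientations, each adapted to a part of the boundary, and to lose some area along the interfaces between them.

A rectangle is the simplest container in which this competition occurs, because no hexagonal packing has rows in two perpendicular directions. Let $\mathcal A(n)$ be the least area of a rectangle, of arbitrary proportions, containing $n$ non-overlapping discs of diameter $1$. The problem of finding $\mathcal A(n)$ goes back to Ruda \cite{Ruda}, who solved it for $n\le 8$. Lubachevsky and Graham \cite{LG} explored it by computer for $n\le5000$, for large $n$ within a restricted class of arrangements; further computations are in \cite{Specht}. They suggested that the ratio of the sides of the optimal rectangles, if it converges, has the limit $2-\sqrt3$. This is the value obtained by optimizing among hexagonal packings with rows parallel to the long side.

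To justify it one needs a bound for arbitrary packings that is sharp at the order of the perimeter. The classical bound of this type is due to Groemer \cite{Groemer} and Oler \cite{Oler} (see also \cite{FG}). It is sharp for suitable equilateral triangles, hexagons and strips (see \cite{Furedi} for strips), but it does not see the directions of the walls. It yields
\[
\mathcal A(n)\ge \tfrac{\sqrt3}{2}\,n+(0.249\ldots)\sqrt n-O(1),
\]
whereas the hexagonal packings give the coefficient $0.481\ldots$. We are not aware of earlier results that close this gap or prove the convergence of the ratio of the sides.

\medskip

We obtain three results:
\begin{itemize}
\item[1.] the \emph{two-term expansion} of $\mathcal A(n)$ and the \emph{convergence of the ratio of the sides} to $2-\sqrt3$, with a rate;
\item[2.] a \emph{sharp Oler-type inequality} for the rectangles whose sides have ratio at most $\sqrt3/2$;
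\item[3.] an \emph{improved lower bound} in the problem of Bateman and Erd\H{o}s \cite{BE} on the least diameter of $n$ points with mutual distances at least $1$.
\end{itemize}

The underlying principle comes from the theory of grain boundaries: a crystal cannot change orientation without dislocations, and dislocations have a cost \cite{RS}. For continuum energies it has been made rigorous, up to multiplicative constants, by M\"uller--Scardia--Zeppieri \cite{MSZ} and Lauteri--Luckhaus \cite{LL}. Here the constant is decisive, since we must show that a rotation by $30\dg$ costs at least as much as a badly oriented wall. We use a calibration, that is, a flux that is conserved in every rotated hexagonal packing. It is a discrete analogue of the entropies of Jin and Kohn \cite{JK}.

Among the works on packings, the closest in technique is the recent proof of the Erd\H{o}s--Oler conjecture by Wang, Yue and Zeng \cite{WYZ}. It also uses estimates on Delaunay triangles with corrections that are paired across the edges. Their inequality controls the degrees of the vertices, while ours controls the orientation. Apart from Oler's inequality, no result of the papers above is used in the proofs.

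\section{Setting and main results}

\subsection{Notation and admissible configurations}
We identify $\R^2$ with $\mathbb C$ and write $\langle\cdot,\cdot\rangle$ for the scalar product. Angles are measured in radians, and $1\dg$ stands for the number $\pi/180$. The letter $C$ denotes absolute constants. We set
\[
a:=\frac{\sqrt3}{2},\qquad \mu:=\frac{\sqrt3-1}{4}=0.18301\ldots,\qquad c:=\frac{a\mu}{1+a}=0.084936\ldots,
\]
so that $2\mu=a-\frac12$ and $c+c/a=\mu$.

A finite set $X\subset\R^2$ is \emph{separated} if its points have mutual distances at least $1$. Thus $n$ discs of diameter $1$ fit into a rectangle with sides $p+1$ and $q+1$ if and only if a rectangle with sides $p$ and $q$ contains a separated set of $n$ points.

\subsection{The deficit}
For a compact convex set $\Omega$ and a non-empty separated set $X\subset\Omega$ we define the \emph{deficit}
\[
W(\Omega,X):=|\Omega|+\frac a2\Per(\Omega)-a\,\#X .
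\]
Oler's inequality \cite{Oler} states that
\begin{equation}\label{e.oler}
W(\Omega,X)\ge -a .
\end{equation}

\subsection{Main results}

\begin{theorem}\label{t.main}
As $n\to\infty$,
\[
\mathcal A(n)=\frac{\sqrt3}{2}\,n+\Big(\sqrt3-\frac32\Big)^{1/2}\sqrt n+O(n^{1/3}).
\]
Moreover, in every rectangle of area $\mathcal A(n)$ that contains $n$ non-overlapping discs of diameter $1$, the ratio of the short side to the long side is $2-\sqrt3+O(n^{-1/12})$.
\end{theorem}

The lower bound is a consequence of the following inequality.

\begin{theorem}\label{t.rect}
Let $\Omega$ be a rectangle with sides $p\ge q\geq0$, $p\ge1$, and let $X\subset\Omega$ be separated. Then
\[
W(\Omega,X)\ge 2\mu\min\{q,ap\}-C\sqrt p .
\]
In particular, if $q\le ap$,
\begin{equation}\label{e.rect}
\#X\le \frac{2}{\sqrt3}\Big(p+\frac12\Big)\Big(q+\frac{\sqrt3}{2}\Big)+C\sqrt p .
\end{equation}
\end{theorem}

\begin{remark}\label{r.hex}
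Let $k,r$ be positive integers, $p=(k-1)/2$ and $q=(r-1)a$. The points $(i/2,ja)$ with $0\le i<k$, $0\le j<r$ and $i\equiv j \pmod 2$ form a separated set of $\lceil kr/2\rceil$ points in $[0,p]\times[0,q]$. For these rectangles the main term in \eqref{e.rect} equals $kr/2$, so it cannot be improved. We do not claim that Theorem \ref{t.rect} is sharp when $ap<q\le p$.
\end{remark}

The method also applies to curved containers. Let $D_n$ be the least diameter of a separated set of $n$ points.

\begin{theorem}\label{t.diam}
For all sufficiently large $n$,
\[
D_n\ge\Big(\frac{2\sqrt3\,n}{\pi}\Big)^{1/2}-\frac{\sqrt3}{2}+\frac1{20}.
\]
\end{theorem}

Oler's inequality gives this bound with $o(1)$ in place of $\frac1{20}$, and Wegner's inequality \cite{Wegner} gives it with about $0.007$. The constant $\frac1{20}$ is not optimal.

\subsection{Scheme of the proof and structure of the paper}
In Section \ref{s.dec} we write the deficit, up to a bounded error, as a sum of non-negative contributions of Delaunay triangles and of boundary edges.

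In Section \ref{s.flux} we assign to a unit edge of direction $\theta$ the flux $F(\theta)e^{i\theta}$, where $F$ has period $60\dg$. The fluxes along any unit equilateral triangle add up to zero. For a longer edge there is no canonical choice. We let each adjacent triangle choose a flux from a certain family and pay a price for it, in such a way that the two prices cover the discrepancy between the two choices.

Section \ref{s.bulk} is the core of the paper: it shows that the excess area of the triangles pays both for these prices and for any failure of conservation. Section \ref{s.wall} contains the corresponding estimate at the boundary. In Section \ref{s.proofs} we test the fluxes against a gradient field and deduce the theorems. The function $F$ is constructed in the appendix. All decimal numbers below are bounds for explicit elementary expressions, and no computer search is involved.

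\section{Decomposition of the deficit}\label{s.dec}

Let $\Omega$ be a convex body of diameter larger than $2$ and let $X\subset\Omega$ be separated. In proving lower bounds for $W$ we may add points to $X$, so we assume that every point of $\Omega$ is at distance less than $1$ from $X$. This condition is stable under small perturbations. We dilate $X$ slightly, dilate $\Omega$ slightly more, and then perturb $X$. With an arbitrarily small change of $W$, we may thus assume that $X$ lies in the interior of $\Omega$, that no four points of $X$ are cocircular, and that no vertex of the Voronoi diagram of $X$ lies on $\partial\Omega$. These assumptions are in force whenever we use the objects defined in this section.

\subsection{Triangles}
Let $\T$ be the family of the Delaunay triangles of $X$ whose circumcentre lies in $\Omega$. They have sides of length at least $1$ and circumradius at most $1$. We describe a length $\ell\in[1,2]$ by its \emph{stretch} $\delta\in[0,60\dg]$, defined by
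\[
\ell=2\sin(30\dg+\delta).
\]
The lengths $1,\sqrt2,\sqrt3$ have stretches $0,15\dg,30\dg$.

For a triangle $T$ we denote the sides by $\ell_1\ge\ell_2\ge\ell_3$, their stretches by $\delta_j$ and the opposite angles by $A_j$. If $T\in\T$, the sine rule gives
\begin{equation}\label{e.angles}
A_2\ge30\dg+\delta_2,\qquad A_3\ge30\dg+\delta_3,\qquad 60\dg\le A_1\le120\dg-\delta_2-\delta_3 .
\end{equation}
Hence the \emph{excess} $E(T):=|T|-a/2$ satisfies
\begin{equation}\label{e.excess}
E(T)=\tfrac12\ell_2\ell_3\sin A_1-\tfrac a2\ge\tfrac a2(\ell_2\ell_3-1)\ge0 .
\end{equation}

\subsection{Links}
As a point runs anticlockwise along $\partial\Omega$, its nearest point in $X$ changes finitely many times. If it changes from $x$ to $x'$ at $o\in\partial\Omega$, we call the oriented segment $e$ from $x$ to $x'$ a \emph{link}, and we write $o_e:=o$. We fix a supporting line of $\Omega$ at $o$, with anticlockwise unit direction $\tau_e$. Let $y,y'\ge0$ be the distances of $x,x'$ from this line, and set
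\[
\Delta_e:=\langle x'-x,\tau_e\rangle>0,\qquad b(e):=\frac{y+y'}{2}\,\Delta_e+\frac a2(\Delta_e-1).
\]

The points $x,x'$ lie on a half-circle with centre $o$ and radius at most $1$, and they subtend an angle of at least $60\dg$ at $o$. Therefore the angle $\theta\ge 0$ between $e$ and $\tau_e$ is at most $60\dg$. If $\ell$ is the length of $e$, from $y+y'\ge|y-y'|$ we get
\begin{equation}\label{e.b}
b(e)\ge\frac{\ell^2}{4}\sin2\theta+\frac a2(\ell\cos\theta-1)\ge\omega(\theta)\cos\theta,
\qquad \omega(\theta):=\frac12\Big(\sin\theta+a-\frac{a}{\cos\theta}\Big).
\end{equation}
The function $\omega$ is concave on $[0,60\dg]$, with $\omega(0)=\omega(60\dg)=0$ and $\omega(30\dg)=\mu$. In particular $b(e)\ge0$.

The Voronoi edge that enters $\Omega$ at $o$ makes an angle of at least $30\dg$ with $\tau_e$. If it ends at a vertex in $\Omega$, we call the link \emph{regular}; then $e$ is an anticlockwise side of a triangle of $\T$. Otherwise the Voronoi edge crosses $\Omega$ along a chord of length at most $2$, and $e$ occurs as a link with both orientations. Every side of a triangle of $\T$ is either shared with another triangle of $\T$ or a regular link.

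\begin{lemma}\label{l.dec}
We have $\sum_e\Delta_e=\Per(\Omega)+O(1)$ and
\[
W(\Omega,X)=\sum_{T\in\T}E(T)+\sum_{e}b(e)+O(1),
\]
where $e$ runs over the links and the implied constants are absolute.
\end{lemma}

\begin{proof}
Number the links cyclically, $e_1,\dots,e_m$, with $e_i$ going from $x_i$ to $x_{i+1}$. The Voronoi diagram restricted to $\Omega$, together with $\partial\Omega$, is a connected cubic plane graph with $\#\T+m$ vertices and $\#X$ bounded faces. Euler's formula gives
\begin{equation}\label{e.euler}
\#\T+m=2\,\#X-2 .
\end{equation}

Put $u_i:=\langle o_i-x_i,\tau_i\rangle$ and $u_i':=\langle x_{i+1}-o_i,\tau_i\rangle$, so that $\Delta_i=u_i+u'_i$. Let $\varphi_i$ be the angle from $\tau_{i-1}$ to $\tau_i$; then $\sum\varphi_i=2\pi$. The boundary arc from $o_{i-1}$ to $o_i$ lies within distance $1$ of $x_i$, and its tangent turns by at most $\varphi_i$. Hence its length is $u'_{i-1}+u_i+O(\varphi_i)$, which proves the first assertion. For the same reason, the sector over this arc with vertex $x_i$ has area $\frac12(u'_{i-1}y'_{i-1}+u_iy_i)+O(\varphi_i)$.

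The sum of the oriented boundaries of the triangles of $\T$ is the closed walk formed by the links. Thus $|\Omega|-\sum|T|$ is the sum of the areas of the sectors and of the signed areas $\frac12(u_iy_i'+u_i'y_i)$ of the triangles $x_io_ix_{i+1}$. This sum equals $\sum_i\frac12(y_i+y_i')\Delta_i+O(1)$. Together with \eqref{e.euler}, this gives the second assertion.
\end{proof}

Since $\Delta_e\ge\frac12$, there are at most $2\Per(\Omega)+C$ links.

\section{Fluxes and prices}\label{s.flux}

\subsection{The flux of a unit edge}
Let $\rho:=e^{i\pi/3}$. We use the norm
\[
\|z\|:=\max_{j\in\Z}\re(\rho^jz).
\]
Its dual unit ball is the hexagon $\mathcal H$ with vertices $\rho^j$, so that $|\langle\xi,z\rangle|\le\|z\|$ for $\xi\in\mathcal H$. Note that $\mathcal H$ contains $\pm1$ and the disc of radius $a$ centred at the origin.

\begin{lemma}\label{l.profile}
Let $L:=0.34$. There is an even Lipschitz function $F:\R\to\R$ of period $60\dg$ with the following properties, where $h(\theta):=F(\theta)\cos\theta$:
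\begin{itemize}
\item[i)] $F(0)=-c$, $F(30\dg)=c/a$, and $0.3\le F'\le0.4$ a.e.\ in $(0,30\dg)$;
\item[ii)] $|h'|\le L$ a.e.;
\item[iii)] $h(\theta)\le\max\{\frac c2,\ c-\frac15\dist(\theta,Z)\}$, where $Z:=\{30\dg,-30\dg,180\dg\}+360\dg\Z$.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{a.profile}. We set $G(\theta):=F(\theta)e^{i\theta}$. Then $\re G=h$ and
\[
G(\theta+60\dg)=\rho\,G(\theta),\qquad \|G\|\le c,\qquad\|G'\|\le L .
\]

Since $5c/2<13\dg$, property iii) shows that $h(\theta)>c/2$ only if $\dist(\theta,Z)<13\dg$. The gaps between consecutive points of $Z$ are $60\dg$, $150\dg$, $150\dg$. Consequently, modulo $360\dg$,
\begin{equation}\label{e.pair}
60\dg\le\theta-\theta'\le120\dg\ \text{ and }\ h(\theta),h(\theta')>\tfrac c2
\quad\Longrightarrow\quad
|\theta-30\dg|<13\dg,\ \ |\theta'+30\dg|<13\dg .
\end{equation}

\subsection{Labels}
We call an edge \emph{short} if its stretch satisfies $\delta\le15\dg$, and \emph{long} otherwise. We set $\bar\delta:=\min\{\delta,30\dg\}$ and
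\[
w(\delta):=\begin{cases}
w_0\,\delta & \text{if }0\le\delta\le15\dg,\\
\frac12\big(\sin(60\dg+2\delta)-a\big)&\text{if }15\dg\le\delta\le30\dg,\\
0&\text{if }\delta\ge30\dg,
\end{cases}
\qquad w_0:=\frac{1-a}{30\dg}=0.2558\ldots
\]
The expression in the second line is the excess of the triangle with sides $1,1,\ell$. By concavity, $w(\delta)$ is at most this excess also when $\delta\le15\dg$. Finally, let $k(\delta):=L-w(\delta)/\bar\delta\in[0,L]$, extended by continuity at $\delta=0$.

\begin{definition}
Let $e$ be an oriented edge with direction $\alpha$ and stretch $\delta$. A \emph{label} of $e$ is an interval $J=[s,s']\subset[\alpha-\bar\delta,\alpha+\bar\delta]$, possibly reduced to a point. Its \emph{flux} and its \emph{price} are
\[
\Gamma(J):=G(s+60\dg)+G(s'-60\dg),\qquad P(J):=w(\delta)+k(\delta)\,\sigma(J),
\]
where $\sigma(J):=2\bar\delta-(s'-s)$.
\end{definition}

Since $\rho+\bar\rho=1$, the flux of the label $\{s\}$ is $G(s)$. When the orientation of $e$ is reversed we replace $J$ by $J+180\dg$. This changes the sign of the flux and preserves the price. We have
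\begin{equation}\label{e.price}
w(\delta)\le P(J)\le 2L\bar\delta-w(\delta),\qquad\text{and}\qquad P(J)\le\gamma\delta\ \text{ if $e$ is short},
\end{equation}
where from now on $\gamma:=0.425>2L-w_0$.

\begin{lemma}\label{l.labels}
Any two labels $J,J'$ of the same oriented edge satisfy
\begin{gather}
\|\Gamma(J)-\Gamma(J')\|\le P(J)+P(J'),\label{e.two}\\
\|\Gamma(J)\|\le\max\big\{\tfrac32c,\ 2c-\tfrac25(30\dg-\bar\delta)\big\}.\label{e.size}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\Gamma(J)=\rho G(s)+\bar\rho G(s')=G(\alpha-\bar\delta)+\int_{\alpha-\bar\delta}^{\alpha+\bar\delta}\chi_J(t)\,G'(t)\,dt,
\]
where $\chi_J$ equals $1$ to the left of $J$, $\bar\rho$ on $J$, and $0$ to the right of $J$. The points $1,\bar\rho,0$ form an equilateral triangle, and $\chi_J-\chi_{J'}$ is either zero or a power of $\rho$. It is zero on $J\cap J'$. Hence
\[
\|\Gamma(J)-\Gamma(J')\|\le L\min\{2\bar\delta,\ \sigma(J)+\sigma(J')\}
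\le (L-k(\delta))\,2\bar\delta+k(\delta)\big(\sigma(J)+\sigma(J')\big),
\]
and the right-hand side is $P(J)+P(J')$.

For \eqref{e.size}, note that $\|\Gamma(J)\|=h(\theta)+h(\theta')$ for two angles with $120\dg-2\bar\delta\le\theta-\theta'\le120\dg$. If one of the two terms is at most $c/2$, the sum is at most $3c/2$. Otherwise, by \eqref{e.pair}, the distances of $\theta$ and $\theta'$ from $Z$ add up to at least $60\dg-2\bar\delta$, and we apply Lemma \ref{l.profile} iii).
\end{proof}

\section{The bulk estimate}\label{s.bulk}

We use the following elementary formulas. If $\ell_j$ varies while the other two sides of a triangle stay fixed, and $\{i,j,l\}=\{1,2,3\}$, then
\begin{equation}\label{e.der}
\frac{\partial|T|}{\partial\delta_j}=\sin(60\dg+2\delta_j)\cot A_j,\qquad
\frac{\partial A_i}{\partial\delta_j}=-\cot(30\dg+\delta_j)\cot A_l .
\end{equation}

\subsection{Triangles with at most one long side}

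\begin{lemma}\label{l.light}
Let $T\in\T$ have at most one long side. Then its anticlockwise sides admit labels $J_1,J_2,J_3$ such that
\[
\sum_j\Gamma(J_j)=0\qquad\text{and}\qquad P(J_1)+\gamma(\delta_2+\delta_3)\le E(T).
\]
In particular $\sum_jP(J_j)\le E(T)$.
\end{lemma}

\begin{proof}
We divide the proof into five steps.

\smallskip
\emph{Step 1: choice of the labels.}
Set $\psi:=60\dg-\bar\delta_1$ and
\[
B_2:=\max\{\psi,A_2-\delta_3\},\qquad B_3:=\max\{\psi,A_3-\delta_2\}.
\]
We claim that
\begin{equation}\label{e.B}
|B_2-A_2|\le\delta_3,\qquad|B_3-A_3|\le\delta_2,\qquad B_2+B_3\le120\dg .
\end{equation}

The first two inequalities amount to $A_2\ge\psi-\delta_3$ and $A_3\ge\psi-\delta_2$. If $\delta_1\ge30\dg$ they follow from \eqref{e.angles}. If $\delta_1<30\dg$ they follow from the cosine rule, because all sides are at least $1$ and, for $j=2,3$,
\[
\ell_1^2+\ell_j^2-2\ell_1\ell_j\cos(60\dg-\delta_1-\delta_j)=1-8\sin\delta_1\sin\delta_j\cos(\delta_1+\delta_j)\le1 .
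\]

For the third inequality, note that $\psi\le60\dg$, $A_3\le60\dg$ and $A_2+A_3\le120\dg$. It remains to check that $A_2+\psi\le120\dg$, that is, $A_2\le60\dg+\bar\delta_1$. This is clear if $\bar\delta_1=30\dg$. Otherwise we use $\cos A_2\ge\ell_3/(2\ell_1)\ge1/(2\ell_1)$ and $2\ell_1\cos(60\dg+\delta_1)=2\cos2\delta_1-1\le1$.

Let $U,V,Y$ be the vertices in anticlockwise order, with $UV$ the longest side, and let $\alpha$ be the direction of $UV$. Denote by $B_U,B_V$ the numbers $B_j$ that correspond to the angles at $U$ and $V$. By \eqref{e.B},
\[
\{\alpha+B_U\},\qquad\{\alpha-B_V\},\qquad J_1:=[\alpha+B_U-60\dg,\ \alpha-B_V+60\dg]
\]
are labels of $UY$, $YV$ and $UV$ respectively. The flux of the third is the sum of the fluxes of the first two. Reversing the orientation of the first two, we obtain $\sum\Gamma(J_j)=0$.

Put $x:=A_2-\delta_3-\psi$ and $y:=A_3-\delta_2-\psi$. Then $y\le x$ and
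\[
\sigma:=\sigma(J_1)=B_2+B_3-2\psi=\max\{0,x,x+y\}.
\]
We have to prove that
\[
\Psi:=E(T)-w(\delta_1)-k(\delta_1)\,\sigma-\gamma(\delta_2+\delta_3)\ge0 .
\]
In Steps 2--4 we prove this for all triangles with $1\le\ell_3\le\ell_2\le\sqrt2$ and $\ell_2\le\ell_1\le\sqrt3$. These satisfy $60\dg\le A_1\le120\dg$.

\smallskip
\emph{Step 2: reduction to $\ell_3=1$.}
We differentiate with respect to $\delta_3$, using \eqref{e.der}. Since $\cot A_1\ge-1/\sqrt3$ and $0\le\cot A_2\le\cot A_3$,
\[
|T|'\ge a\cot A_3,\qquad x'\le0,\qquad (x+y)'=-A_1'-1\le\sqrt3\cot A_3-1 .
\]
The last bound is non-negative because $A_3\le60\dg$. Therefore, almost everywhere,
\[
\Psi'\ge(a-\sqrt3L)\cot A_3+L-\gamma\ge\tfrac12-\gamma>0 .
\]
So we may assume that $\ell_3=1$.

\smallskip
\emph{Step 3: reduction to the extreme values of $\ell_2$.}
We fix $\ell_1$, write $\ell:=\ell_2$, and use $A_2$ as the variable. The smallest value is $A_2=\psi$, where $\ell=1$ and $x=y=0$. Differentiating with respect to $A_2$,
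\[
\ell'=\sin A_1,\qquad A_3'=-\frac{\cos A_1}{\ell}\le\frac12,\qquad \delta_2'=\frac{\sin A_1}{\sqrt{4-\ell^2}}\ge\frac12 .
\]
Hence $y\le0$ and $\sigma=x=A_2-\psi$.

Next we show that $\delta_2$ is convex. Let $t:=\cos A_1$, and note that $t\le1/(2\ell)$. Since $A_1'=-1+t/\ell$,
\[
\sin A_1\,(\log\delta_2')'=\frac{\ell(1-t^2)}{4-\ell^2}-t\Big(1-\frac t\ell\Big).
\]
This is positive if $t\le0$. If $0\le t\le1/(2\ell)$, it is at least
\[
\frac{4\ell^2-1}{12\ell}-\frac{2\ell^2-1}{4\ell^3}=\frac{(4\ell^2-3)(\ell^2-1)}{12\ell^3}\ge0 .
\]
As $|T|=\frac12\ell_1\sin A_2$ is concave, $\Psi$ is concave in $A_2$. It thus suffices to consider $\ell_2=1$ and $\ell_2=\min\{\ell_1,\sqrt2\}$.

\smallskip
\emph{Step 4: the extreme cases.}
If $\ell_2=1$, then $\Psi=E(T)-w(\delta_1)\ge0$ by the choice of $w$.

If $\ell_2=\ell_1\le\sqrt2$, then \eqref{e.price} gives
\[
\Psi\ge\tfrac12\Big(\sqrt{\ell_1^2-\tfrac14}-a\Big)-2\gamma\delta_1 .
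\]
The right-hand side is concave in $\delta_1$ and vanishes at $0$. At $\delta_1=15\dg$ it is larger than $0.2284-0.2226>0$.

There remains the case $\ell_2=\sqrt2$, $15\dg\le\delta_1\le30\dg$. Here $\ell_1=2\cos\psi$, and the cosine rule reads
\[
1=4\cos\psi\,\big(\cos\psi-\cos(\psi+x)\big)=4\sin\tfrac x2\,\big(\sin(2\psi+\tfrac x2)+\sin\tfrac x2\big).
\]
The middle expression increases with $x$. For $x=25\dg$ and $30\dg\le\psi\le45\dg$, the last one is at least $4\sin12.5\dg\,(\sin72.5\dg+\sin12.5\dg)>1.01$. Hence $x<25\dg$, and
\[
\Psi\ge E(T)+R(\delta_1)-L\cdot25\dg-\gamma\cdot15\dg\ge E(T)+R(\delta_1)-0.26,
\qquad R(\delta):=w(\delta)\Big(\frac{25\dg}{\delta}-1\Big).
\]
By Heron's formula,
\[
E(T)=\tfrac14\sqrt{8-\big(1-2\sin(2\delta_1-30\dg)\big)^2}-\tfrac a2,
\]
which increases with $\delta_1$. The function $R$ decreases on $[15\dg,25\dg]$. The following table gives lower bounds for their values.
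\[
\begin{array}{c|cccccc}
\delta_1&15\dg&16.5\dg&18\dg&20\dg&22\dg&25\dg\\ \hline
E(T)&0.2284&0.2377&0.2458&0.2549&0.2622&0.2696\\
R(\delta_1)&0.0446&0.0341&0.0249&0.0148&0.0071&0
\end{array}
\]
Each entry of the row $E(T)$, added to the entry of the row $R$ in the next column, exceeds $0.26$. This settles $\delta_1\le25\dg$. On $[25\dg,30\dg]$ we have $E(T)\ge0.2696$ and $R\ge-w(25\dg)/6\ge-0.0062$, so again $\Psi\ge0$.

\smallskip
\emph{Step 5: the case $\ell_1>\sqrt3$.}
Now $w(\delta_1)=0$, $k(\delta_1)=L$ and $\psi=30\dg$. We fix $\ell_2,\ell_3$ and put $s:=\delta_2+\delta_3\le30\dg$. By \eqref{e.angles}, $A_1$ lies between the value for which $\ell_1=\sqrt3$ and the value $120\dg-s$.

On this interval $\Psi$ is concave in $A_1$. Indeed, $|T|$ is concave and $x+y$ is affine. Moreover $x$ is convex, because by the tangent rule
\[
A_2=\varphi+\arctan(\nu\tan\varphi),\qquad \varphi:=\frac{\pi-A_1}{2},\qquad \nu:=\frac{\ell_2-\ell_3}{\ell_2+\ell_3}\in[0,1),
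\]
and the derivative $\nu/(\cos^2\varphi+\nu^2\sin^2\varphi)$ of the arctangent term increases with $\varphi$.

At the first endpoint $\Psi\ge0$ by Steps 2--4. At the second we have $A_j=30\dg+\delta_j$ for $j=2,3$, so $\sigma=\delta_2-\delta_3\le s$. By concavity, $\ell\ge1+1.58\,\delta$ for short edges and $\sin(60\dg+s)\ge a+w_0s$. Therefore
\[
E(T)\ge\tfrac a2\cdot1.58\,s+\tfrac12w_0s\ge0.8\,s\ge(L+\gamma)s ,
\]
and $\Psi\ge0$.
\end{proof}

We also record a consequence for the triangles $T\in\T$ with exactly one long side:
\begin{equation}\label{e.ear}
E(T)\ge w^*(\delta_1)+\gamma(\delta_2+\delta_3),\qquad\text{where } w^*(\delta):=w(\delta)+\tfrac14(\delta-30\dg)_+ .
\end{equation}
For $\delta_1\le30\dg$ this is contained in Lemma \ref{l.light}. For $\delta_1>30\dg$, \eqref{e.excess} gives $E(T)\ge0.68(\delta_2+\delta_3)$. Moreover the upper bound for $A_1$ in \eqref{e.angles} gives $\ell_1\le2\sin(60\dg+\delta_2+\delta_3)$, that is, $\delta_2+\delta_3\ge\delta_1-30\dg$. Since $0.68>\gamma+\frac14$, \eqref{e.ear} follows.

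\subsection{Cores}
We call a triangle of $\T$ a \emph{core} if it has at least two long sides. An \emph{ear} of a core is a triangle of $\T$ that has exactly one long side and shares this side with the core. A core together with its ears is a \emph{block}. Distinct blocks have no triangle in common. Blocks play the role of dislocations: the flux need not be conserved around them, but their excess is large.

\begin{lemma}\label{l.core}
A core with three long sides has $E(T)\ge5c$. A core with two long sides satisfies
\[
E(T)\ge\tfrac52c+\gamma\delta_3\qquad\text{and}\qquad E(T)+w^*(\delta_1)+w^*(\delta_2)\ge4c+\gamma\delta_3 .
\]
\end{lemma}

\begin{proof}
With three long sides, \eqref{e.excess} gives $E(T)\ge a/2>5c$.

Suppose that there are two long sides. Then $A_1\le105\dg$ by \eqref{e.angles}. By \eqref{e.der}, as long as $\ell_3$ is short and is the smallest side,
\begin{equation}\label{e.d3}
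\partial|T|/\partial\delta_3\ge a\cot60\dg=\tfrac12>\gamma .
\end{equation}
Since $\cos105\dg\le\cos A_1\le\ell_3/(2\ell_2)$, we have $|\cos A_1|\le\ell_3/\sqrt8$. Hence $|T|\ge\frac12\ell_3(2-\ell_3^2/4)^{1/2}$, which is the area of the triangle with sides $\sqrt2,\sqrt2,\ell_3$. By \eqref{e.d3},
\[
E(T)\ge\tfrac14(\sqrt7-\sqrt3)+\gamma\delta_3\ge\tfrac52c+\gamma\delta_3 .
\]

For the last inequality we deform $T$ without increasing $E(T)+w^*(\delta_1)+w^*(\delta_2)-\gamma\delta_3$. If $\ell_1>\sqrt3$ we decrease $\ell_1$. This is allowed because $A_1$ decreases and $\partial|T|/\partial\delta_1\ge a\cot105\dg>-\frac14$. If $\ell_1$ reaches $\ell_2$ first, we continue by decreasing both. Once $\ell_1\le\sqrt3$, we decrease $\ell_3$ to $1$, which is allowed by \eqref{e.d3}.

The area of a triangle is a concave function of its squared sides, being half the square root of a $2\times2$ Gram determinant. So $E(T)+w(\delta_1)+w(\delta_2)$ is concave in $(\ell_1^2,\ell_2^2)\in[2,3]^2$. Its values at $(2,2)$, $(3,2)$ and $(3,3)$ are
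\[
\frac{4+\sqrt7-3\sqrt3}{4}>0.362,\qquad\frac{1+\sqrt2-\sqrt3}{2}>0.341,\qquad\frac{\sqrt{11}-\sqrt3}{4}>0.396 .
\]
All of them exceed $4c=0.3397\ldots$
\end{proof}

\begin{lemma}\label{l.block}
Let $B$ be a block and let $E(B)$ be the total excess of its triangles. Let $e$ run over the short edges of $\partial B$, oriented anticlockwise, with directions $\alpha_e$ and stretches $\delta_e$. Then
\[
\Big\|\sum_eG(\alpha_e)\Big\|+\gamma\sum_e\delta_e\le E(B).
\]
\end{lemma}

\begin{proof}
After a rotation by a multiple of $60\dg$, the norm equals $\sum_eh(\alpha_e)$. We group the terms according to the sides of the core. A short side contributes one term, a side carrying an ear contributes two, and the other sides contribute none. Call a side \emph{exceptional} if it contributes at least one term and all its terms exceed $c/2$.

We claim that at most one side is exceptional. The core has at most one short side, so we may suppose that some side carrying an ear is exceptional. Let $\alpha$ be its direction. The short edges of the ear have directions $\alpha-A$ and $\alpha+A'$, where $A,A'\ge30\dg$ and $A+A'\le120\dg$. By \eqref{e.pair}, we get $|\alpha|<13\dg$. The exterior angles of the core lie in $[60\dg,150\dg]$. So the directions of its other two sides, taken in $(-180\dg,180\dg]$, have absolute value in $(47\dg,163\dg)$. They are at distance more than $13\dg$ both from $0$ and from $Z$, and therefore these sides are not exceptional.

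If the core has $n_s$ short sides and $n_e$ ears, the claim gives
\[
\sum_eh(\alpha_e)\le\frac c2\,(1+n_s+3n_e).
\]
This is at most $5c$ if $n_s=0$, at most $\frac52c$ if $n_s=1$ and $n_e\le1$, and equal to $4c$ if $n_s=1$ and $n_e=2$. In each case we conclude by adding the corresponding inequality of Lemma \ref{l.core} to the inequalities \eqref{e.ear} for the ears.
\end{proof}

\subsection{Cells}
A \emph{cell} is a block, or a triangle of $\T$ that belongs to no block. For each cell $Q$ and each anticlockwise edge $e$ of $\partial Q$ we define a flux $g_Q(e)$ and a price $P_Q(e)$:
\begin{itemize}
\item if $Q$ is not a block, we use the labels of Lemma \ref{l.light};
\item if $Q$ is a block and $e$ is short, we use the label $\{\alpha_e\}$;
\item if $Q$ is a block and $e$ is long, we set $g_Q(e):=0$ and $P_Q(e):=0$.
\end{itemize}

\begin{proposition}\label{p.cells}
The following properties hold.
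\begin{itemize}
\item[i)] For every cell, $\big\|\sum_{e}g_Q(e)\big\|+\sum_eP_Q(e)\le E(Q)$.
\item[ii)] If $e\subset\partial Q$ and the reversed edge $\bar e$ lies in $\partial Q'$, then $\|g_Q(e)+g_{Q'}(\bar e)\|\le P_Q(e)+P_{Q'}(\bar e)$.
\item[iii)] $\sum_{T\in\T}\delta_1(T)\le C\big(\sum_{T\in\T}E(T)+\Per(\Omega)\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Property i) follows from Lemmas \ref{l.light} and \ref{l.block} and from \eqref{e.price}.

By the definition of ears, a long edge between two cells separates either two cores or two triangles that are not in blocks. In the first case both fluxes vanish. In the second case, and for short edges, ii) is \eqref{e.two}.

We prove iii). A triangle without long sides has $E(T)\ge w_0\delta_1$ by Lemma \ref{l.light}. A block has at most four triangles and excess at least $\frac52c$. Each remaining triangle has exactly one long side, which is a link or is shared with another remaining triangle. In the latter case, by the Delaunay property, one of the two triangles has $A_1\le90\dg$, hence $\ell_2\ge\ell_1/\sqrt2$. For this triangle either $\delta_1\le20\dg$ or $\ell_2\ge1.08$, and \eqref{e.ear} bounds its excess from below by a positive constant.
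\end{proof}

\section{The boundary estimate}\label{s.wall}

Let $e$ be a regular link, and let $g(e)$ and $P(e)$ be the flux and the price given to it by the adjacent cell. Write $\tau_e=e^{i\beta}$. We call a tangent vector $\xi=t\tau_e$ \emph{admissible} if
\[
|t|\le a,\qquad\text{or}\qquad \tau_e=\pm1\ \text{ and }\ 0\le t\le1 .
\]
For such a vector we set $\kappa(\xi):=-tF(\beta)$. In both cases $\xi\in\mathcal H$ and $\kappa(\xi)\le c$.

\begin{proposition}\label{p.wall}
For every regular link $e$ and every admissible $\xi$,
\[
\langle\xi,g(e)\rangle+\kappa(\xi)\,\Delta_e\le b(e)+P(e).
\]
\end{proposition}

\begin{proof}
Let $e$ have direction $\alpha$, length $\ell$ and stretch $\delta$, and let $\theta:=|\alpha-\beta|\le60\dg$. By \eqref{e.b}, it suffices to prove that $\langle\xi,g(e)\rangle\le N(\ell)+P(e)$, where
\[
N(\ell):=\frac{\ell^2}{4}\sin2\theta+\Big(\frac a2-\kappa(\xi)\Big)\ell\cos\theta-\frac a2 .
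\]
Let $d:=\frac a2-c=0.34807\ldots$ The function $\frac14\sin2\theta+d\cos\theta$ is concave on $[0,60\dg]$ and is at least $d$ at both endpoints. Hence
\begin{equation}\label{e.N}
N(\ell)\ge N(1)+d(\ell-1)\ge d\ell-\frac a2 .
\end{equation}

\emph{Step 1: unit edges.} We claim that $\langle\xi,G(\alpha)\rangle\le N(1)$. After division by $\cos\theta$ this reads
\[
t\big(F(\alpha)-F(\beta)\big)\le\omega(\theta).
\]
If $|t|\le a$, the left-hand side is at most $0.4a\min\{\theta,60\dg-\theta\}$. This is at most $\omega(\theta)$ by concavity, because $0.4a\cdot30\dg<\mu$.

In the other case we have to show that $F(\theta)+c\le\omega(\theta)$. By Lemma \ref{l.profile} i), the function $F+c$ lies below the piecewise affine function with values $0,\ 0.105,\ \mu,\ 0.105,\ 0$ at the points $0,15\dg,30\dg,45\dg,60\dg$. This function lies below the concave function $\omega$, since $\omega(15\dg)>0.114$ and $\omega(45\dg)>0.174$.

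\smallskip
\emph{Step 2: labelled edges with $\delta\le20\dg$.} We compare the label of $e$ with the label $\{\alpha\}$. By \eqref{e.two}, \eqref{e.price} and Step 1,
\[
\langle\xi,g(e)\rangle\le N(1)+P(e)+2L\delta-w(\delta).
\]
The function $d(\ell-1)+w(\delta)-2L\delta$ is concave in $\delta\in[0,20\dg]$. It vanishes at $0$ and exceeds $0.007$ at $20\dg$. We conclude by \eqref{e.N}.

\smallskip
\emph{Step 3: labelled edges with $\delta\ge20\dg$.} By \eqref{e.size}, \eqref{e.price} and \eqref{e.N}, it suffices to check that
\[
\max\big\{\tfrac32c,\ 2c-\tfrac25(30\dg-\bar\delta)\big\}\le d\ell-\tfrac a2+w(\delta).
\]
On $[20\dg,30\dg]$ the left-hand side is convex and the right-hand side is concave. At $20\dg$ their values are less than $0.128$ and more than $0.159$ respectively. At $30\dg$ both equal $2c$, by the definition of $c$. Beyond $30\dg$ the left-hand side is constant and the right-hand side increases.

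\smallskip
\emph{Step 4: long sides of cores.} Here $g(e)=0$, $P(e)=0$ and $N(\ell)\ge d\sqrt2-\frac a2>0$.
\end{proof}

\section{Proof of the main results}\label{s.proofs}

\subsection{The calibration inequality}
We denote by $m_e$ the midpoint of an edge $e$.

\begin{proposition}\label{p.cal}
Let $S\in C^3(\R^2)$ satisfy $\nabla S\in\mathcal H$ everywhere. For $T\in\T$, let $M_j(T)$ be the maximum of $|D^jS|$ within distance $4$ of $T$. For each regular link $e$, let $\xi_e$ be an admissible vector. Then
\[
\sum_e\kappa(\xi_e)\Delta_e\le W(\Omega,X)+C\Big(1+\sum_e|\nabla S(m_e)-\xi_e|+\sum_{T\in\T}\big(\delta_1(T)M_2(T)+M_3(T)\big)\Big),
\]
where $e$ runs over the regular links.
\end{proposition}

\begin{proof}
Let $\mathcal R$ denote the last sum in the statement. We estimate in two ways the quantity
\[
\Sigma:=\sum_Q\sum_{e\subset\partial Q}\langle\nabla S(m_e),g_Q(e)\rangle .
\]

First we sum cell by cell. Fix $z_Q\in Q$ and put
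\[
r_Q:=\sum_{e\subset\partial Q}\langle\nabla S(m_e)-\nabla S(z_Q),g_Q(e)\rangle .
\]
If $Q$ is a block with core $T$, then $|r_Q|\le CM_2(T)\le C\delta_1(T)M_2(T)$.

Otherwise $Q=T$ is a triangle, and its vertices lie within $C\delta_1(T)$ of those of a unit equilateral triangle $T^0$. Let $e^0$ be the side vectors of $T^0$. The function $F$ takes the same value $F^0$ on their three directions, and $|g_Q(e)-F^0e^0|\le C\delta_1(T)$. Since $\sum e^0=0$,
\[
r_Q=F^0\sum_{e^0}\langle\nabla S(m_{e^0}),e^0\rangle+O\big(\delta_1(T)M_2(T)\big).
\]
The sum on the right is the midpoint rule for $\oint_{\partial T^0}dS=0$, so it is $O(M_3(T))$.

As $\nabla S(z_Q)\in\mathcal H$, Proposition \ref{p.cells} i) now gives
\[
\Sigma\ge\sum_Q\sum_{e\subset\partial Q}P_Q(e)-\sum_{T}E(T)-C\mathcal R .
\]

Next we sum edge by edge. We apply Proposition \ref{p.cells} ii) to the edges between two cells, and Proposition \ref{p.wall} to the regular links. We obtain
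\[
\Sigma\le\sum_Q\sum_{e\subset\partial Q}P_Q(e)+\sum_e\big(b(e)-\kappa(\xi_e)\Delta_e+C|\nabla S(m_e)-\xi_e|\big).
\]
When the two bounds are compared, the prices cancel. The statement follows from Lemma \ref{l.dec} and from $b\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{t.rect}}
If $q\le3$ the result follows from \eqref{e.oler}, and if $W(\Omega,X)\ge p$ there is nothing to prove. We therefore assume that $q>3$ and $W(\Omega,X)\le p$, and we make the reductions of Section \ref{s.dec}. By Lemma \ref{l.dec} and Proposition \ref{p.cells} iii),
\begin{equation}\label{e.sumdelta}
\sum_{T\in\T}\delta_1(T)\le Cp .
\end{equation}
Links that are not regular occur only near the corners, so their number is bounded.

We place the short sides horizontally, $\Omega=[-\frac q2,\frac q2]\times[-\frac p2,\frac p2]$, and we set
\[
H:=\tfrac12\min\{p,q/a\},\qquad t:=\frac{2aH}{q}\in[a,1],\qquad \eta(y):=a\big(|y|-\tfrac p2+H\big)_+ .
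\]
Consider the continuous piecewise affine function
\[
S_0(x,y):=-\operatorname{sgn}(y)\,\max\big\{-\eta(y),\ \min\{tx,\eta(y)\}\big\}.
\]
Its gradient takes the values $0$, $(\pm t,0)$ and $(0,\pm a)$, which all lie in $\mathcal H$. It is affine off a set $K$ consisting of the lines $|y|=\frac p2-H$ and of four half-lines through the corners of $\Omega$. These half-lines have slopes $\pm t/a$.

Let $\tau$ be the anticlockwise tangent of $\partial\Omega$. On $\partial\Omega\setminus K$ the gradient is admissible, as follows:
\begin{itemize}
\item on the short sides, $\nabla S_0=t\tau$ and $\kappa(\nabla S_0)=tc$;
\item on the long sides, within distance $H$ of a corner, $\nabla S_0=-a\tau$ and $\kappa(\nabla S_0)=aF(90\dg)=c$;
\item on the rest of the long sides, $\nabla S_0=0$.
\end{itemize}
We choose $\xi_e:=\nabla S_0(o_e)$, and $\xi_e:=0$ if $o_e\in K$. The numbers $\Delta_e$ telescope along each straight piece of the boundary. Hence
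\[
\sum_e\kappa(\xi_e)\Delta_e=2q\,tc+4Hc+O(1)=4aH\mu+O(1)=2\mu\min\{q,ap\}+O(1).
\]

Let $S$ be the convolution of $S_0$ with a standard mollifier supported in a disc of radius $\sqrt p$. Then $\nabla S\in\mathcal H$ by convexity, $|D^2S|\le Cp^{-1/2}$ and $|D^3S|\le Cp^{-1}$. Moreover $\nabla S=\nabla S_0$ at distance more than $\sqrt p$ from $K$. Thus $\nabla S(m_e)\ne\xi_e$ for at most $C\sqrt p$ links, and $M_3(T)\ne0$ for at most $Cp^{3/2}$ triangles. In view of \eqref{e.sumdelta}, all the error terms in Proposition \ref{p.cal} are $O(\sqrt p)$.

This proves the first inequality of the theorem. The second follows from it, because $W(\Omega,X)=pq+a(p+q)-a\,\#X$ and $a-2\mu=\frac12$. \qed

\subsection{Proof of Theorem \ref{t.main}}
Note that $\sqrt3-\frac32=2a(1-a)$.

\smallskip
\emph{Upper bound.} By Remark \ref{r.hex}, whenever $kr\ge2n$ we have
\begin{equation}\label{e.upper}
\mathcal A(n)\le\frac{k+1}{2}\,(ra+1-a)=\frac a2\,kr+\frac{1-a}{2}\,(k+\lambda r+1),\qquad\lambda:=\frac{a}{1-a}=3+2\sqrt3 .
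\end{equation}
Let $r_0:=\sqrt{2n/\lambda}$ and $M:=\lceil n^{1/6}\rceil$. The quadratic irrational $\lambda$ has bounded partial quotients, so any $M$ consecutive multiples of $\lambda$ are $C/M$-dense modulo $1$. We can therefore choose integers $r\in(r_0,r_0+M]$ and $k$ such that
\[
z:=k+\lambda r-2\lambda r_0\in\Big[\frac{\lambda M^2}{r_0},\ \frac{\lambda M^2}{r_0}+\frac CM\Big].
\]
Then $kr=2n-\lambda(r-r_0)^2+zr$ lies in $[2n,\,2n+Cn^{1/3}]$. By \eqref{e.upper},
\begin{equation}\label{e.upper2}
\mathcal A(n)\le an+\sqrt{2a(1-a)n}+Cn^{1/3}.
\end{equation}

\emph{Lower bound.} Consider an optimal rectangle, with sides $p+1\ge q+1$. Let $W$ be the deficit of the set of centres in the concentric rectangle with sides $p,q$. By Theorem \ref{t.rect},
\begin{equation}\label{e.lower}
\mathcal A(n)-an=(1-a)(p+q)+W+1\ge(1-a)(p+q)+2\mu\min\{q,ap\}-C\sqrt p .
\end{equation}
Comparing with \eqref{e.upper2}, we get $p\le C\sqrt n$. Hence $pq=an+O(\sqrt n)$ and $\sqrt{pq}=\sqrt{an}+O(1)$.

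If $q>ap$, the right-hand side of \eqref{e.lower} is at least
\[
\big(2(1-a)+2a\mu\big)\sqrt{pq}-Cn^{1/4}\ge0.58\sqrt{an}-Cn^{1/4}.
\]
For large $n$ this contradicts \eqref{e.upper2}, because $\sqrt{2(1-a)}<0.52$. So $q\le ap$, and \eqref{e.lower} gives
\[
\mathcal A(n)-an\ge(1-a)p+\frac q2-Cn^{1/4}\ge\sqrt{2a(1-a)n}+\Big(\sqrt{(1-a)p}-\sqrt{q/2}\Big)^2-Cn^{1/4}.
\]

Together with \eqref{e.upper2}, this proves the expansion of $\mathcal A(n)$. It also shows that the square in the last formula is $O(n^{1/3})$. Dividing by $p\ge\sqrt{pq}$, we obtain
\[
\frac qp=2(1-a)+O(n^{-1/12})=2-\sqrt3+O(n^{-1/12}),
\]
and the same holds for $(q+1)/(p+1)$. \qed

\subsection{Proof of Theorem \ref{t.diam}}
Let $X$ be a separated set of $n$ points with diameter $D_n=2R$, and let $\Omega$ be its convex hull. Some translate of a disc of area $an$ contains $n$ points of the hexagonal lattice, so $\pi R^2\le an$. We also have $|\Omega|\le\pi R^2$ and $\Per(\Omega)\le2\pi R$. Hence $W(\Omega,X)\le CR$ and, by \eqref{e.oler}, $|\Omega|\ge\pi R^2-CR$.

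By Blaschke's selection theorem and the equality case of the isodiametric inequality, after translations $\Omega/R$ converges to the unit disc as $n\to\infty$. Its outer normals converge uniformly to the radial direction. We now make the reductions of Section \ref{s.dec}. For large $n$ all the links are regular, and $\sum\delta_1(T)\le CR$.

Fix a smooth function $\chi$ on $[0,\infty)$ that vanishes near $0$, equals $0.95$ on $[0.98,\infty)$, and satisfies $0\le\chi(r)\le r$ and $|\chi'|\le6$. In polar coordinates set
\[
S(r,\varphi):=-\frac{aR}{6}\,\chi\Big(\frac rR\Big)\sin6\varphi .
\]
Then $|\nabla S|\le a$, $|D^2S|\le C/R$ and $|D^3S|\le C/R^2$. Take $\xi_e:=-0.95\,a\cos(6\varphi_e)\,\tau_e$, where $\varphi_e$ is the polar angle of $o_e$. The error terms in Proposition \ref{p.cal} are then $o(R)$.

By the proof of Lemma \ref{l.dec}, the sum of the $\Delta_e$ along any boundary arc equals its length up to $O(1)$. Therefore
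\begin{align*}
W(\Omega,X)+o(R)&\ge0.95\,aR\int_0^{2\pi}\cos(6\varphi)\,F(\varphi+90\dg)\,d\varphi\\
&=1.9\,aR\int_0^{\pi/6}F'(\theta)\sin6\theta\,d\theta\ \ge\ 0.19\,aR .
\end{align*}
Since $0.19\,a>\pi/20$, for large $n$ we get
\[
an\le\pi R^2+\pi\Big(a-\frac1{20}\Big)R\le\frac\pi4\Big(D_n+a-\frac1{20}\Big)^2,
\]
which is the assertion. \qed

\appendix

\section{Construction of the profile}\label{a.profile}

\begin{proof}[Proof of Lemma \ref{l.profile}]
It suffices to define $F$ on $[0,30\dg]$. On this interval put
\[
u(\theta):=F(\theta)\cos\theta=h(\theta),\qquad v(\theta):=F(\theta)\cos(60\dg-\theta)=h(60\dg-\theta).
\]
Then $h(60\dg+\theta)=u(\theta)-v(\theta)$. The remaining values of $h$ are determined by $h(-\theta)=h(\theta)=-h(180\dg-\theta)$. Let
\[
\theta_0:=22.5\dg,\qquad f_0:=\frac{2c}{\cos22.5\dg+3\cos37.5\dg}=0.05141\ldots,\qquad m:=\frac{c+f_0\cos\theta_0}{\theta_0}=0.3372\ldots
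\]
We define $F$ by
\[
u(\theta)=m\theta-c\quad\text{on }[0,\theta_0],\qquad\quad v(\theta)=c-m(30\dg-\theta)\quad\text{on }[\theta_0,30\dg].
\]
Both formulas give $F(\theta_0)=f_0$. Moreover $F(0)=-c$ and $F(30\dg)=c/a$.

On $[0,\theta_0]$ we have $-c\le u\le0.0476$ and $v=(\frac12+a\tan\theta)u$. Therefore
\[
F'=\frac{m+u\tan\theta}{\cos\theta}\in[0.3,0.4],\qquad
v'=m\Big(\frac12+a\tan\theta\Big)+\frac{au}{\cos^2\theta},\qquad v''=\frac{2aF'}{\cos\theta}>0 .
\]
So $v'$ increases from $0.095\ldots$ to $0.337\ldots$

On $[\theta_0,30\dg]$ write $\varphi:=60\dg-\theta$. We have $0.0407\le v\le c$ and $u=(\frac12+a\tan\varphi)v$. Therefore
\[
F'=\frac{m-v\tan\varphi}{\cos\varphi}\in[0.3,0.4],\qquad
u'=m\Big(\frac12+a\tan\varphi\Big)-\frac{av}{\cos^2\varphi},\qquad u''=-\frac{2aF'}{\cos\varphi}<0 .
\]
So $u'$ decreases from $0.336\ldots$ to $0.239\ldots$

This proves i). It also shows that $u',v'\in[0,L]$, hence $|u'-v'|\le L$, and ii) follows.

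It remains to check iii) on $[0,180\dg]$.
\begin{itemize}
\item On $[0,30\dg]$ and on $[150\dg,180\dg]$ it follows from $u'\ge\frac15$ and $h(30\dg)=h(180\dg)=c$.
\item On $[30\dg,37.5\dg]$ it follows from $h'=-m$.
\item On $[37.5\dg,60\dg]$ we have $h\le v(\theta_0)<0.041<c/2$.
\item On $[60\dg,120\dg]$ the values of $|h|$ are $|F(\theta)|\cos(60\dg+\theta)$ with $\theta\in[0,30\dg]$. They are at most $c/2$, because $|F|\le c$ on $[0,\theta_0]$ and $(c/a)\cos82.5\dg<c/2$.
\item On $[120\dg,150\dg]$ we have $h\le-v(0)=c/2$.\qedhere
\end{itemize}
\end{proof}

\end{document}
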